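\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\boldsymbol T}
\newcommand{\M}{\boldsymbol M}
\newcommand{\W}{\boldsymbol W}
\newcommand{\A}{\boldsymbol A}
\newcommand{\hl}{\mathcal H}
\newcommand{\pl}{\mathcal P}
\newcommand{\el}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sre}{\sigma_{re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[$\K$-homogeneous tuples in the Cowen-Douglas class]{$\K$-homogeneous tuples in the Cowen-Douglas class of a bounded symmetric domain}
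\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A13, 47B13, 47B32, Secondary 32M15, 33C52}
\keywords{bounded symmetric domain, Cowen-Douglas class, joint essential spectrum, weighted shift, Jack polynomials}

\begin{abstract}
Let $\Omega$ be a bounded symmetric domain and $\K$ the identity component of its group of linear automorphisms. For every $n$, we classify the $\K$-homogeneous tuples whose adjoint lies in the Cowen-Douglas class $B_n(\Omega)$. They are the multiplication tuples of those quasi-invariant matrix kernels whose homogeneous parts satisfy two explicit families of inequalities. The proof uses a formula for the distance from the origin to the joint approximate point spectrum of an arbitrary commuting tuple. For $n=1$ and $\Omega$ irreducible of rank $r$, we compute the whole right essential spectrum, with no regularity assumption on the kernel: it is the $\K$-orbit of the right essential spectrum of an $r$-variable weighted shift. Membership in $B_1(\Omega)$ then becomes a root test on the coefficients of the kernel.
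\end{abstract}
\maketitle

\section{Introduction}
The spectral picture of a unilateral weighted shift can be read off from its weights \cite{Sh}. Chavan and Yakubovich \cite{CY} carried this over to the Euclidean ball by attaching a one-variable shift to each spherical multi-shift. Ghara, Kumar and Pramanick \cite{GKP} began the corresponding study for bounded symmetric domains. We are concerned with the question of which of the tuples arising in their setting belong to the class introduced by Cowen and Douglas \cite{CD,CS}.

Let $\Omega\subset\C^d$ be a bounded symmetric domain in its Harish-Chandra realization. It is the open unit ball of a norm $\|\cdot\|$. The identity component $\K$ of its group of linear automorphisms is a compact subgroup of $\mathcal U(d)$. It contains the unimodular scalars and acts transitively on the Shilov boundary $S$. We write $\pl$ for the polynomials on $\C^d$ and $\pl_m$ for the homogeneous ones of degree $m$. For a commuting $d$-tuple $\T$ on a separable Hilbert space $\hl$, put $D_{\T}h=(T_1h,\ldots,T_dh)$.

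\begin{definition}
The tuple $\T$ is \emph{$\K$-homogeneous} if $k\cdot\T$ is unitarily equivalent to $\T$ for every $k\in\K$. We write $\T^*\in B_n(\Omega)$ if, for each $w\in\Omega$, the operator $D_{(\T-w)^*}$ has closed range and $n$-dimensional kernel, and these kernels span a dense subspace of $\hl$.
\end{definition}

The class $\mathcal A\K(\Omega)$ of \cite{GKP} consists of the $\K$-homogeneous $\T$ such that $\ker D_{\T^*}$ is one-dimensional and cyclic, and $\ker D_{(\T-w)^*}\neq0$ for all $w\in\Omega$. For irreducible classical $\Omega$ of rank $r$, the main theorem \cite[Theorem 2.3]{GKP} identifies such a tuple with the multiplication tuple $\M^{(a)}$ on the space $\hl^{(a)}$ with kernel $\sum_sa_sK_s$, $a_s>0$. Here $s$ runs over the set $\Sigma$ of signatures $s_1\ge\cdots\ge s_r\ge0$, and $K_s$ is the Fischer-Fock kernel of the $\K$-irreducible subspace $\pl_s\subset\pl$. The Cowen-Douglas criterion drawn from this model \cite[Theorem 3.6]{GKP} concerns an unspecified neighbourhood of the origin. Membership in $B_1(\Omega)$ is proved for the weighted Bergman spaces \cite[Theorem 3.8]{GKP}, where the full automorphism group moves the origin to any other point.

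Later, Ghara, Kumar, Misra and Pramanick \cite{GKMP} obtained a model when $\ker D_{\T^*}$ is $n$-dimensional and cyclic and the point evaluations are locally uniformly bounded. They expand the kernel under the further assumptions that its multiplier is a representation and that the action on $\pl\otimes\C^n$ is multiplicity free, and they classify two families on the ball with $n=d$. For $n=1$, Upmeier \cite{Up} computed the eigenvalues of invariant Toeplitz operators, and Kumar and Mal \cite{KM} characterized subnormality. We know of no earlier necessary and sufficient condition on the kernel for membership in $B_n(\Omega)$ when $\Omega$ is irreducible of rank at least two, even for $n=1$.

In this paper we give such a condition for every $n$ and every $\Omega$, the exceptional and the reducible domains included. Section 2 shows that a $\K$-homogeneous tuple with $\T^*\in B_n(\Omega)$ has, with no further hypothesis, a model whose kernel is a sum $\sum_lL_l$ of quasi-invariant matrix polynomials. Our main result, Theorem \ref{main}, says that the kernels which occur are exactly those satisfying
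\[
\langle z,w\rangle L_l\preceq CL_{l+1},\qquad \rho^{2m}L_{l+m}\preceq\Phi_mL_l .
\]
Here $\Phi_m$ is the normalized part of degree $m$ of the Szeg\H o kernel, and the second inequality is required for each $\rho<1$, some $m=m(\rho)$ and all large $l$.

In Sections 4 and 5 the domain is irreducible and $n=1$. Put $\omega(s)=(d/r)_s/a_s$, where $(\cdot)_s$ is the generalized Pochhammer symbol. Theorem \ref{radial} decides from $\omega$, at each individual point $w\in\C^d$, whether $D_{(\M^{(a)}-w)^*}$ has closed range. It follows (Theorem \ref{root}) that the adjoint of a bounded $\M^{(a)}$ is in $B_1(\Omega)$ if and only if
\[
\lim_{m\to\infty}\Big(\liminf_{|s|\to\infty}\ \max_{s'\le s,\ |s'|=|s|-m}\frac{\omega(s)}{\omega(s')}\Big)^{1/m}\ge1 .
\]
Every subnormal tuple in $\mathcal A\K(\Omega)$ passes this test. We do not compute the full Taylor spectrum.

We fix some more notation. Integer vectors are compared entrywise, and $|s|=\sum|s_j|$. The \emph{right essential spectrum} $\sre(\T)$ is the set of $w$ for which there are unit vectors $h_i\to0$ weakly with $D_{(\T-w)^*}h_i\to0$. Thus $w\notin\sre(\T)$ exactly when $D_{(\T-w)^*}$ has closed range and finite-dimensional kernel, that is, when $\sum_j(T_j-w_j)(T_j-w_j)^*$ is Fredholm. For a polynomial $F(z,w)=\sum c_{\alpha\beta}z^\alpha\bar w^\beta$ put $F(\T)=\sum c_{\alpha\beta}\T^\alpha\T^{*\beta}$. With $h_i$ as above, $\langle F(\T)h_i,h_i\rangle\to F(w,w)$. Hence, for Hermitian $F$,
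\begin{equation}\label{easy}
\min\sigma_e(F(\T))\le F(w,w),\qquad w\in\sre(\T).
\end{equation}

\section{Model for $\K$-homogeneous tuples of finite multiplicity}
Let $\widetilde\K$ be the universal cover of $\K$, and let $c_t$, $t\in\mathbb R$, be the central one-parameter subgroup lifting $z\mapsto e^{-it}z$. A unitary representation $\pi$ of $\widetilde\K$ on $\C^n$ gives the action $f\mapsto\pi(k)(f\circ k^{-1})$ on $\pl\otimes\C^n$. Write $\pi(c_t)=e^{itB}$. For $l\in\mathbb Z$, let $V_l$ be the span of the functions $pv$ with
\[
p\in\pl_m,\qquad Bv=\beta v,\qquad l\le m+\beta<l+1.
\]
These spaces are finite-dimensional and invariant, they vanish for very negative $l$, and $\pl_mV_l\subseteq V_{l+m}$. Since $c_t$ multiplies $pv$ by $e^{it(m+\beta)}$, they are mutually orthogonal in every invariant inner product.

\begin{definition}
An \emph{admissible family of size $n$} is the family $L=(L_l)$ of reproducing kernels of the spaces $V_l$, for some $\pi$ and some invariant inner product on $\pl\otimes\C^n$. It is \emph{normalized} if $\sum_lL_l(z,0)=I$. We write $\hl_L=\bigoplus_lV_l$ for the completion and $\M$ for the tuple of multiplications by the coordinates.
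\end{definition}

By Schur's lemma, the admissible families with a given $\pi$ are freely parametrized by one positive definite matrix for each irreducible representation in $\pl\otimes\C^n$, of size equal to its multiplicity. These sizes are at most $n$. Indeed, $\pl$ is multiplicity free, so a Borel subgroup of $\K^{\C}$ has an open orbit in $\C^d$, and a highest weight vector of given weight is determined by its value at one point of this orbit. For $n=1$ the parameters amount to the numbers $a_s$.

\begin{lemma}\label{conv}
If $\sum_l\tr L_l(w,w)<\infty$ for each $w\in\Omega$, then $\hl_L$ is a Hilbert space of holomorphic functions on $\Omega$ with reproducing kernel $\sum_lL_l$.
\end{lemma}
\begin{proof}
The function $\tr L_l(w,w)$ is $\K$-invariant and is a sum of squared moduli of polynomials. On $\rho\overline\Omega$ it is therefore bounded by its constant value on $\rho S$. So the series converges locally uniformly, and so does $\sum f_l(z)$ for each $\sum f_l\in\hl_L$. The Taylor series of the sum determines the $f_l$.
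\end{proof}

We next choose the unitaries in the definition of homogeneity so that they form a representation. For the circle group, this question is studied in \cite{AHHK,GKT}.

\begin{lemma}\label{rep}
Let $\T$ be $\K$-homogeneous, and let $\el=\ker D_{\T^*}$ have finite dimension $n$. Suppose that $\el$ is cyclic or that $\T^*\in B_n(\Omega)$. Then $\el$ is cyclic, and there is a strongly continuous unitary representation $\Gamma$ of $\widetilde\K$ such that $\Gamma(k)p(\T)\Gamma(k)^*=(p\circ k^{-1})(\T)$ for $p\in\pl$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the group of pairs $(k,U)\in\K\times\mathcal U(\hl)$ with $Up(\T)U^*=(p\circ k^{-1})(\T)$ for all $p$. It is closed in the strong topology and projects onto $\K$. Let $\mathcal F_m$ be the closed span of $\pl_m(\T)\hl$. Every such $U$ preserves $\mathcal F_m$, $\el=\mathcal F_1^\perp$ and the span $\el_m$ of $\pl_m(\T)\el$. From $\hl=\el+\mathcal F_1$ we get
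\begin{equation}\label{filt}
\mathcal F_m=\el_m+\mathcal F_{m+1}.
\end{equation}

If $\T^*\in B_n(\Omega)$, then $\bigcap\mathcal F_m=0$. Indeed, the spaces $\ker D_{(\T-w)^*}$ form an antiholomorphic bundle \cite{CS}. If $\gamma$ is a local section and $h\in\mathcal F_m$, then $\langle h,\gamma(w)\rangle$ vanishes to order $m$ at $0$. Thus a vector in $\bigcap\mathcal F_m$ is orthogonal to the fibres near $0$, and hence to all of them.

So under either hypothesis $\hl$ is spanned by finite-dimensional $\mathcal G$-invariant subspaces, namely the $\el_m$ or the $\mathcal F_m\ominus\mathcal F_{m+1}$. Consequently $\mathcal G$ is compact. By \eqref{filt}, the latter space is the orthogonal projection of the former. It follows in both cases that $(k,U)\mapsto(k,U|_{\el})$ is injective, so $\mathcal G$ is a compact Lie group. The Lie algebra of the kernel of $\mathcal G\to\K$ then has a complementary ideal. Hence $\widetilde\K\to\K$ lifts to $\mathcal G$, which gives $\Gamma$.

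It remains to prove cyclicity under the second hypothesis. Write $\Gamma(c_t)=e^{itN}$. Each $T_j$ raises the eigenvalues of $N$ by one. By \eqref{filt}, the eigenvalues on $\mathcal F_m\ominus\mathcal F_{m+1}$ lie in $m+\sigma(N|_{\el})$. So $\hl$ is the sum of finite-dimensional eigenspaces $\hl_\mu$, with $\mu$ bounded below. A vector of $\hl_\mu$ orthogonal to $\sum_jT_j\hl_{\mu-1}$ belongs to $\el$. By induction, $\hl_\mu\subseteq\sum_m\el_m$.
\end{proof}

\begin{theorem}\label{model}
Let $\T$ be $\K$-homogeneous. Suppose that $\ker D_{\T^*}$ is cyclic and $\dim\ker D_{(\T-w)^*}=n$ for all $w\in\Omega$; this holds whenever $\T^*\in B_n(\Omega)$. Then $\T$ is unitarily equivalent to $\M$ on $\hl_L$, for a normalized admissible family $L$ of size $n$ satisfying the hypothesis of Lemma \ref{conv}. Two such families give unitarily equivalent tuples if and only if $\sum L'_l=u(\sum L_l)u^*$ for some $u\in\mathcal U(n)$.
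\end{theorem}
\begin{proof}
Take $\pi=\Gamma|_{\el}$ and define $X:\pl\otimes\el\to\hl$ by $X(pv)=p(\T)v$. This map is equivariant, intertwines $\M$ with $\T$ and has dense range. For $h\in\ker D_{(\T-w)^*}$ we have
\[
\langle Xf,h\rangle=\langle f(w),P_{\el}h\rangle .
\]
Thus $P_{\el}$ is injective on this kernel, and maps it onto $\el$. Hence $f\mapsto f(w)$ is bounded with respect to $\|Xf\|$ for each $w\in\Omega$. Therefore $\langle Xf,Xf'\rangle$ is an invariant inner product and $\sum\tr L_l(w,w)<\infty$. Taking $w=0$ shows that $L$ is normalized.

The last assertion is the usual one for normalized kernels \cite{CS}. An intertwining unitary restricts to a unitary $u$ on the constants $\ker D_{\M^*}$, and so it sends $pv$ to $p\,uv$. The converse is clear.
\end{proof}

\section{Boundedness and membership in the Cowen-Douglas class}
We begin with a statement in which no symmetry is involved. For a single operator it is due to Makai and Zem\'anek \cite{MZ}. The second step of the proof is a penalized maximum argument in the spirit of the Omori-Yau principle.

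\begin{proposition}\label{dist}
Let $\A$ be a commuting $d$-tuple on a non-zero Banach space $X$, and let $\|\cdot\|$ be any norm on $\C^d$. Put
\[
\mu_m(\xi)=\max\{\|p(\A)\xi\|:p\in\pl_m,\ |p(z)|\le\|z\|^m\},\qquad j_m=\inf_{\|\xi\|=1}\mu_m(\xi).
\]
If $\delta$ is the least norm of a joint approximate eigenvalue of $\A$, then $j_m\le\delta^m$ and $j_m^{1/m}\to\delta$.
\end{proposition}
\begin{proof}
Testing on approximate eigenvectors gives $j_m\le\delta^m$. Let $\liminf j_m^{1/m}<\rho_0<\rho_1<\rho$. We shall produce an approximate eigenvalue of norm at most $\rho$.

\emph{Step 1.} If $p\in\pl_m$ is bounded by $1$ on the unit ball, Cauchy's estimate on discs of radius $1/m$ bounds $\partial_ip/m$ there by a constant independent of $m$. Euler's formula $p=\sum z_i\partial_ip/m$ then gives $\mu_m\le C\mu_{m-1}$, and we may take $C\ge\rho_1$. Given $l$, choose $m$ and a unit vector $\xi$ with
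\[
\mu_m(\xi)<\rho_0^m,\qquad(\rho_0/\rho_1)^m(C/\rho_1)^l<1.
\]
The number $\rho_1^{-i}\mu_i(\xi)$ equals $1$ for $i=0$ and is less than $1$ for $m\le i\le m+l$. So its maximum over $0\le i\le m+l$ is attained at some $i_0<m$. Let $p$ realize $\mu_{i_0}(\xi)$ and put $\xi_l=p(\A)\xi/\mu_{i_0}(\xi)$. This is a unit vector, and
\[
\mu_i(\xi_l)\le\mu_{i+i_0}(\xi)/\mu_{i_0}(\xi)\le\rho_1^i,\qquad i\le l.
\]
Replace $X$ by $\ell^\infty(X)/c_0(X)$, which does not change the approximate point spectrum, and let $\xi$ now be the class of $(\xi_l)$. Then $\|\xi\|=1$ and
\[
\|e^{\zeta\cdot\A}\xi\|\le e^{\rho_1h(\zeta)},\qquad h(\zeta)=\max_{\|z\|\le1}\re\zeta\cdot z,\quad\zeta\in\C^d.
\]

\emph{Step 2.} Fix $N>0$ and put
\[
H(\zeta)=\max_{\|z\|\le\rho}\big(\re\zeta\cdot z-N^2\|z\|_2^2\big).
\]
As $H-\rho h$ is bounded, $\|e^{\zeta\cdot\A}\xi\|e^{-H(\zeta)}$ vanishes at infinity. It attains its maximum at some $\zeta_0$. Let $w$ be the point at which $H(\zeta_0)$ is attained. By convexity of the ball,
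\[
\re\zeta_0\cdot z-N^2\|z\|_2^2\le H(\zeta_0)-N^2\|z-w\|_2^2,\qquad\|z\|\le\rho .
\]
Hence $H(\zeta_0+\eta)\le H(\zeta_0)+\re\eta\cdot w+\|\eta\|_2^2/4N^2$. The non-zero vector $\xi'=e^{\zeta_0\cdot\A}\xi$ therefore satisfies
\[
\|e^{\eta\cdot(\A-w)}\xi'\|\le e^{\|\eta\|_2^2/4N^2}\|\xi'\|,\qquad\eta\in\C^d.
\]
Cauchy's estimate on circles of radius $N$ gives $\|(A_i-w_i)\xi'\|\le e^{1/4}\|\xi'\|/N$ for all $i$. A limit point of $w=w(N)$ as $N\to\infty$ is the required approximate eigenvalue.
\end{proof}

Let $(p_i)$ be an orthonormal basis of $\pl_m$ for the invariant probability measure on $S$, and put
\[
\Phi_m(z,w)=\frac1{\dim\pl_m}\sum_ip_i(z)\overline{p_i(w)}.
\]
For irreducible $\Omega$ the sum equals $\sum_{|s|=m}(d/r)_sK_s$, see \cite{FK90}. By invariance $\Phi_m(w,w)=1$ on $S$, so $\Phi_m(w,w)\le\|w\|^{2m}$ everywhere. For a commuting tuple $\T$ on an infinite-dimensional Hilbert space, set
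\[
\delta(\T)=\min\{\|w\|:w\in\sre(\T)\},\qquad\lambda_m(\T)=\min\sigma_e(\Phi_m(\T)).
\]

\begin{corollary}\label{ess}
We have $\delta(\T)=\lim_m\lambda_m(\T)^{1/2m}=\sup_{m\ge1}\lambda_m(\T)^{1/2m}$.
\end{corollary}
\begin{proof}
By \eqref{easy}, $\lambda_m(\T)\le\delta(\T)^{2m}$. Let $\dot\T$ be the image of $\T$ in a faithful unital representation of the Calkin algebra. The approximate eigenvalues of $\dot\T^*$ are the conjugates of the points of $\sre(\T)$. Apply Proposition \ref{dist} to $\dot\T^*$ and the norm $z\mapsto\|\bar z\|$. A polynomial $p\in\pl_m$ bounded by $1$ on $\Omega$ has norm at most $1$ in $L^2(S)$, so
\[
\|p(\dot\T)^*\xi\|^2\le\sum_i\|p_i(\dot\T)^*\xi\|^2=\dim\pl_m\,\langle\Phi_m(\dot\T)\xi,\xi\rangle .
\]
Thus $\lambda_m(\T)\ge j_m^2/\dim\pl_m$, and $\dim\pl_m$ grows polynomially.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded symmetric domain and $n\ge1$. A commuting tuple $\T$ is $\K$-homogeneous with $\T^*\in B_n(\Omega)$ if and only if it is unitarily equivalent to $\M$ on $\hl_L$, where $L$ is an admissible family of size $n$ with the following properties.
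\begin{itemize}
\item[(B)] There is $C>0$ such that $\langle z,w\rangle L_l(z,w)\preceq CL_{l+1}(z,w)$ for all $l$.
\item[(C)] For each $\rho\in(0,1)$ there is $m\ge1$ such that, for all large $l$,
\[
\rho^{2m}L_{l+m}(z,w)\preceq\Phi_m(z,w)L_l(z,w).
\]
\end{itemize}
Every admissible family with these properties defines such a tuple, and its sum converges on $\Omega\times\Omega$. The family can be chosen normalized. Then $\sum L_l$, up to conjugation by a constant unitary matrix, is a complete unitary invariant.
\end{theorem}
\begin{proof}
For $p\in\pl_m$, the adjoint of $M_p:V_l\to V_{l+m}$ sends $L_{l+m}(\cdot,w)v$ to $\overline{p(w)}L_l(\cdot,w)v$. So $\sum M_jM_j^*$ acts on $V_{l+1}$ with kernel $\langle z,w\rangle L_l$, and $\Phi_m(\M)$ acts on $V_{l+m}$ with kernel $\Phi_mL_l$. The first fact shows that (B) is equivalent to the boundedness of $\M$. By the second, the inequality in (C) says that the least eigenvalue of $\Phi_m(\M)$ on $V_{l+m}$ is at least $\rho^{2m}$. The lower limit of these eigenvalues as $l\to\infty$ is $\lambda_m(\M)$. Given (B), Corollary \ref{ess} thus shows that
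\begin{equation}\label{Cdelta}
\text{(C)}\iff\delta(\M)\ge1\iff\Omega\cap\sre(\M)=\emptyset .
\end{equation}
Together with Theorem \ref{model}, this proves necessity and the assertions on normalized families.

Conversely, assume (B) and (C). Then $\M$ is bounded, and it is $\K$-homogeneous by construction. Given $w\in\Omega$, apply (C) with $\rho>\|w\|$. We get
\[
\tr L_{l+m}(w,w)\le(\|w\|/\rho)^{2m}\tr L_l(w,w)
\]
for large $l$, so Lemma \ref{conv} applies. Since the polynomials are dense, $\ker D_{(\M-w)^*}=\big(\sum_lL_l(\cdot,w)\big)\C^n$. These spaces have dimension $n$ and span a dense subspace. The ranges are closed by \eqref{Cdelta}.
\end{proof}

Both $\sum M_jM_j^*$ and $\Phi_m(\M)$ commute with $\widetilde\K$. Hence (B) and (C) split into inequalities between matrices of size at most $n$, one for each irreducible representation in $\pl\otimes\C^n$.

\section{Computation of the right essential spectrum on $\hl^{(a)}$}
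We first show that invariant polynomials detect $\sre$. The following lemma applies to all the tuples of Section 2, with the group $\mathcal G$ of Lemma \ref{rep}.

\begin{lemma}\label{inv}
Let a compact group $\mathcal G$ have continuous unitary representations on $\C^d$ and on $\hl$, such that conjugation by $k\in\mathcal G$ takes $p(\T)$ to $(p\circ k^{-1})(\T)$. Then $w\in\sre(\T)$ if and only if $\min\sigma_e(F(\T))\le F(w,w)$ for every $\mathcal G$-invariant Hermitian polynomial $F$.
\end{lemma}
\begin{proof}
Necessity is \eqref{easy}. If $w\notin\sre(\T)$, then $\sum(T_j-w_j)(T_j-w_j)^*\ge\eps>0$ modulo the compact operators. Put $p(z)=\langle z+w,w\rangle^N$, or $p=1$ if $w=0$. Let $F$ be the average over $\mathcal G$ of
\[
p(z)\big(\langle z-w,z'-w\rangle-\eps\big)\overline{p(z')}.
\]
Averaging preserves positivity and compactness, so $\min\sigma_e(F(\T))\ge0$. On the other hand, $F(w,w)=\int|p(kw)|^2(\|kw-w\|_2^2-\eps)\,dk$. This is negative for large $N$, because $|p|$ peaks at $w$ on the orbit.
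\end{proof}

From now on $\Omega$ is irreducible, of rank $r$, and $2\theta$ is its characteristic multiplicity $a$ (any $\theta>0$ will do if $r=1$). Fix a frame $e_1,\ldots,e_r$. Every $w\in\C^d$ can be written
\begin{equation}\label{polar}
w=k\cdot\sum_jt_je_j,\qquad k\in\K,\ t_j\ge0;\qquad\text{we put }x=(t_1^2,\ldots,t_r^2).
\end{equation}
Then $\|w\|=\max t_j$. By writing $F(w,w)$ as a function of $x$, we identify the invariant Hermitian polynomials with the algebra $\Lambda$ of real symmetric polynomials in $r$ variables. Under this identification
\[
(d/r)_sK_s=u_sJ_s,\qquad u_s=\dim\pl_s/J_s(1,\ldots,1),
\]
where $J_s$ is the monic Jack polynomial with parameter $1/\theta$. See \cite{FK90}, \cite[Chapter XI]{FK} and the summary in \cite{EYZ}.

We need two facts from \cite[Chapter VI, \S\S6, 7, 10]{Mac}. Let $E_l$ be the $l$-th elementary symmetric polynomial and $\eps_I$ the indicator vector of $I\subseteq\{1,\ldots,r\}$. The first fact is the Pieri rule
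\begin{equation}\label{pieri}
E_lJ_s=\sum_{\substack{|I|=l\\ s+\eps_I\in\Sigma}}\psi_I(s)J_{s+\eps_I},\qquad
\psi_I(s)=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\Big(1+\frac{\theta(1-\theta)}{A_{ij}(A_{ij}-1)}\Big),
\end{equation}
where $A_{ij}=s_i-s_j+\theta(j-i)$. Each factor is positive and tends to $1$ as $s_i-s_j\to\infty$. Secondly, $J_s$ is the monomial symmetric polynomial of index $s$ plus a non-negative combination of those lower in the dominance order, and $J_s(1,\ldots,1)$ is comparable to $\prod_{i<j}(1+s_i-s_j)^\theta$. Hence
\begin{equation}\label{size}
y^s\le J_s(y)\le C(1+|s|)^Cy^s,\qquad y_1\ge\cdots\ge y_r>0 .
\end{equation}
By Weyl's formula, $\dim\pl_s$ is a product of factors $1+\sum_jc_j(s_j-s_{j+1})$ with $c_j\ge0$, where $s_{r+1}=0$. Therefore
\begin{equation}\label{moderate}
u_{s'}/u_s\le C(1+|s-s'|)^C .
\end{equation}
As usual, $J_s$ is extended to decreasing $s\in\mathbb Z^r$ by $J_{s+(1,\ldots,1)}=E_rJ_s$.

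Let $a_s>0$ be arbitrary and $\omega(s)=(d/r)_s/a_s$. Thus $\hl^{(a)}=\bigoplus\pl_s$, where $\|p\|^2=\omega(s)\|p\|_{L^2(S)}^2$ on $\pl_s$. Extend $\omega$ symmetrically to $\mathbb N_0^r$, and put $\omega=\infty$ on the rest of $\mathbb Z^r$. Let $\W$ be the multiplication $r$-tuple on the Hilbert space in which the monomials in $r$ variables form an orthogonal basis with $\|z^\alpha\|^2=\omega(\alpha)$.

\begin{remark}\label{zero}
The weighted shift $\W$ is the case $\theta=0$ of the same setting. The group is $S_r\ltimes\mathbb T^r$, the space $\pl_s$ is spanned by the $z^\alpha$ with $\alpha$ a permutation of $s$, the polynomial $J_s$ is the monomial symmetric one, and $u_s=1$. Formulas \eqref{pieri}--\eqref{moderate} hold, the factors in \eqref{pieri} being read as limits as $\theta\to0$. All arguments of this section apply to this case too.
\end{remark}

Put $v(s)=\omega(s)/u_s$, so that $\pl_s\subset\hl^{(a)}$ has kernel $J_s/v(s)$. Let $\Pi_s$ be the projection onto $\pl_s$, and write $\M=\M^{(a)}$. If $G=\sum c_{\alpha\beta}z^\alpha\bar w^\beta\in\Lambda$ and $GJ_s=\sum_{s'}G(s',s)J_{s'}$, then comparing kernels gives
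\begin{equation}\label{proj}
\sum c_{\alpha\beta}\M^\alpha\Pi_s\M^{*\beta}=\sum_{s'}G(s',s)\frac{v(s')}{v(s)}\Pi_{s'} .
\end{equation}
Summing over $s$ yields eigenvalue formulas of the kind found in \cite{GKP,Up}. In particular $G=E_1$ gives back \cite[Theorem 3.4]{GKP}: the tuple $\M$, and likewise $\W$, is bounded if and only if
\begin{equation}\label{bdd}
\sup\{\omega(s+\eps_j)/\omega(s):s,\ s+\eps_j\in\Sigma\}<\infty .
\end{equation}
We assume this for the rest of the section. Then
\begin{equation}\label{R}
(R_Gf)(s)=\sum_{s'}G(s',s)\frac{v(s')}{v(s)}f(s')
\end{equation}
defines a representation of $\Lambda$ by bounded operators on $\ell^1(\Sigma)$.

\begin{lemma}\label{ell1}
A point $w$ belongs to $\sre(\M)$ if and only if there are non-negative unit vectors $f_i\in\ell^1(\Sigma)$, tending to $0$ pointwise, with $\|R_{E_l}f_i-E_l(x)f_i\|_1\to0$ for $l=1,\ldots,r$.
\end{lemma}
\begin{proof}
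To a unit vector $h$ attach $f(s)=\|\Pi_sh\|^2$. Every non-negative unit vector of $\ell^1(\Sigma)$ arises in this way, and $h_i\to0$ weakly if and only if $f_i\to0$ pointwise. By \eqref{proj},
\[
(R_Gf)(s)=\sum c_{\alpha\beta}\langle\Pi_s\M^{*\beta}h,\M^{*\alpha}h\rangle .
\]
Since $\sum_s|\langle\Pi_sh',h''\rangle|\le\|h'\|\|h''\|$, approximate eigenvectors of $\M^*$ at $\bar w$ give the required $f_i$. Conversely, given the $f_i$, we have $\|R_Gf_i-G(x)f_i\|_1\to0$ for all $G\in\Lambda$. So $\langle G(\M)h_i,h_i\rangle=\sum_s(R_Gf_i)(s)\to G(x)$, and Lemma \ref{inv} applies.
\end{proof}

We study these difference equations by the method of limit operators, see \cite{RRS}. Let $s^{(i)}\in\Sigma$ with $|s^{(i)}|\to\infty$. Pass to a subsequence along which each gap $s^{(i)}_j-s^{(i)}_{j+1}$, $1\le j\le r$, is constant or tends to infinity. Cut $\{1,\ldots,r\}$ into \emph{blocks} at the gaps of the second kind. Write $s^{(i)}=s^0+\tau_i$, where $s^0$ has the same constant gaps and has gap zero at the cuts. Put
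\[
\Sigma'=\{s\in\mathbb Z^r:s+\tau_i\in\Sigma\text{ for large }i\}.
\]
This consists of the vectors which decrease on each block, with $s_r\ge0$ required if the last gap is constant. Along a further subsequence, all the limits
\[
q(s',s)=\lim_i\frac{v(s'+\tau_i)}{v(s+\tau_i)}\in[0,\infty],\qquad s,s'\in\Sigma',
\]
exist. If $s\le s'$, one can go from $s$ to $s'$ within $\Sigma'$ by adding one unit at a time, so $q(s',s)\le C^{|s'-s|}$. The value $0$ may occur.

Let $\Lambda'\supseteq\Lambda$ be the algebra of real polynomials symmetric in each block. For $s\in\Sigma'$, let $J'_s$ be the product over the blocks of the corresponding Jack polynomials. Formula \eqref{R}, with $J'$ in place of $J$ and $q(s',s)$ in place of $v(s')/v(s)$, defines a representation $R'$ of $\Lambda'$ on functions on $\Sigma'$. It preserves boundedness. The factors in \eqref{pieri} which join different blocks tend to $1$. Hence \emph{the matrix entries of $R_{E_l}$, translated by $\tau_i$, converge to those of $R'_{E_l}$.}

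Suppose that $y\in[0,\infty)^r$ decreases on each block. Then $Z=\{j:y_j=0\}$ meets each block in a final segment. The \emph{slice} through $s^1\in\Sigma'$ is the set of $s\in\Sigma'$ which agree with $s^1$ on $Z$. Let $Q_s$ be defined like $J'_s$, but with the indices in $Z$ deleted. If $I\cap Z=\emptyset$, the Pieri coefficient of $I$ for $J'$ involves no index in $Z$, so it equals the one for $Q$.

\begin{lemma}\label{rigid}
Let $\varphi\ge0$ be a bounded function on $\Sigma'$ such that $R'_G\varphi=G(y)\varphi$ for all $G\in\Lambda'$, and let $\varphi(s^1)>0$. Then there is $C$ such that $q(s^1,s)\le Cy^{s^1-s}$ on the slice through $s^1$. If $s\in\Sigma'$ is not in this slice and $s\le s^1$ on $Z$, then $q(s^1,s)=0$.
\end{lemma}
\begin{proof}
Write $s\to s'$ if $s\le s'$ and $q(s',s)\varphi(s')>0$. This relation is transitive. Since the Pieri coefficients are positive, the equation for $G=E_1^{|s'-s|}$ shows that $s\to s'$ implies $\varphi(s)>0$. As $q$ is multiplicative, $s\to s'$ therefore implies $s\to s''$ whenever $s\le s''\le s'$. We claim that
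\begin{equation}\label{claim}
s\to s'\quad\Longrightarrow\quad s=s'\text{ on }Z .
\end{equation}
Take a block $B$ on which $y$ has $l$ non-zero entries, and let $E^B_j$ be the elementary symmetric polynomials of $B$. We have $E^B_l(y)^N\varphi(s')>0$. So $s'\to s''$ for some $s''=s'+\eps_{I_1}+\cdots+\eps_{I_N}$, where the $I_\nu$ are $l$-element subsets of $B$. Let $I=\{j\in B:s''_j>s_j\}$. Then $s+\eps_I\in\Sigma'$ and $s+\eps_I\le s''$, so $s\to s+\eps_I$. Hence $E^B_{|I|}(y)\varphi(s)>0$, which forces $|I|\le l$. Thus every $I_\nu$ equals $I$. For large $N$, the vector $s'+N\eps_I$ decreases on $B$ only if $I=B\setminus Z$. This proves \eqref{claim}.

By \eqref{claim}, the restriction of $\varphi$ to the slice satisfies the eigenvalue equations built from $Q$ in place of $J'$, for all polynomials symmetric in each of the sets $B\setminus Z$. Let $\chi$ be the indicator vector of the complement of $Z$. For $s$ in the slice and $N$ large, $Q_{s+N\chi}$ and $Q_{s^1+N\chi}$ are such polynomials, and
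\[
Q_{s+N\chi}Q_{s^1}=Q_{s^1+N\chi}Q_s=\sum c_{s'}Q_{s'} ,
\]
where $s'$ runs over finitely many points of the slice lying above both $s$ and $s^1$. Put $b_i=\sum c_{s'}\varphi(s')v(s'+\tau_i)$. The equations at $s^1$ and at $s$ read
\[
\frac{b_i}{v(s^1+\tau_i)}\to y^{N\chi}Q_s(y)\varphi(s^1)>0,\qquad\frac{b_i}{v(s+\tau_i)}\to y^{N\chi}Q_{s^1}(y)\varphi(s).
\]
Dividing, and using \eqref{size}, we get
\[
q(s^1,s)=\frac{Q_{s^1}(y)\varphi(s)}{Q_s(y)\varphi(s^1)}\le Cy^{s^1-s}.
\]

Finally, let $s$ be as in the second assertion, and choose $N$ so that $s'=s^1+N\chi\ge s$. The equation for $Q_{N\chi}$ gives $q(s',s^1)\varphi(s')=y^{N\chi}\varphi(s^1)>0$. By \eqref{claim}, $q(s',s)=0$. Hence $q(s^1,s)=q(s',s)/q(s',s^1)=0$.
\end{proof}

Below, $\gamma=\gamma^+-\gamma^-$ is the decomposition into positive and negative parts, and $0^0=1$.

\begin{theorem}\label{radial}
Suppose that $\M^{(a)}$ is bounded, and let $w,t,x$ be related by \eqref{polar}. The following are equivalent.
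\begin{itemize}
\item[(i)] $w\in\sre(\M^{(a)})$; equivalently, the range of $D_{(\M^{(a)}-w)^*}$ is not closed.
\item[(ii)] $t\in\sre(\W)$.
\item[(iii)] There are $\alpha_i\in\mathbb N_0^r$ with $|\alpha_i|\to\infty$ such that
\begin{equation}\label{peak}
\limsup_{i\to\infty}\ x^{\gamma^+}\frac{\omega(\alpha_i)}{\omega(\alpha_i+\gamma)}\le x^{\gamma^-}\qquad\text{for all }\gamma\in\mathbb Z^r.
\end{equation}
\end{itemize}
\end{theorem}
When all $x_j$ are positive, (iii) says that $x^\alpha/\omega(\alpha)$ has approximate local maxima which escape to infinity.

\begin{proof}
The two forms of (i) agree because $\M^{(a)}$ is cyclic. We prove that (i) and (iii) are equivalent. Condition (iii) does not involve $\theta$, so the case $\theta=0$ of the same proof (Remark \ref{zero}) gives its equivalence with (ii).

(iii) $\Rightarrow$ (i). After passing to a subsequence and permuting the coordinates, the $\alpha_i$ are signatures and \eqref{peak} holds for a permutation $y$ of $x$. Form the limit data of $s^{(i)}=\alpha_i$. If $j<j'$ lie in one block and $c=s^0_j-s^0_{j'}>0$, then adding $\gamma=c(\eps_{j'}-\eps_j)$ transposes two entries of $\alpha_i$. So \eqref{peak} gives $y_{j'}\le y_j$. After permuting places where the $\alpha_i$ have equal entries, we may assume that $y$ decreases on each block.

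Put $\varphi(s)=Q_s(y)q(s^0,s)$ on the slice through $s^0$, and $\varphi=0$ elsewhere. By \eqref{peak}, \eqref{size} and \eqref{moderate}, $\varphi$ has polynomial growth, and $\varphi(s^0)>0$. Moreover $q(s^0,s)=0$ if $s$ is off the slice and $s\le s^0$ on $Z$. If $s+\eps_I$ is in the slice, then
\[
q(s+\eps_I,s)\varphi(s+\eps_I)=Q_{s+\eps_I}(y)q(s^0,s).
\]
Hence $R'_{E_l}\varphi=E_l(x)\varphi$: on the slice this is the Pieri rule for $Q$, and off the slice both sides vanish.

Truncate $\varphi$ to $|s-s^0|\le N$. The resulting $\ell^1$ error in these equations is at most a constant times the mass of $\varphi$ on $N-r<|s-s^0|\le N+r$. By polynomial growth, the ratio of this mass to that of the truncated function has lower limit $0$ as $N\to\infty$. Translate suitable truncations by $\tau_i$, with $i$ large depending on $N$, and normalize. This produces the vectors required in Lemma \ref{ell1}.

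(i) $\Rightarrow$ (iii). \emph{Step 1: a bounded solution.} Fix $N\ge2$. For $f=f_i$ as in Lemma \ref{ell1}, put
\[
\eta(s)=\sum_l|R_{E_l}f(s)-E_l(x)f(s)|+f(s)\mathbf 1_{\{|s|\le N\}} .
\]
Choose $i=i(N)$ so large that $N\|\eta\|_1\sum_{\gamma\in\mathbb Z^r}e^{-|\gamma|/N}<1$. Since $\|f\|_1=1$, some $s^*$ satisfies $f(s^*)>N\sum_se^{-|s-s^*|/N}\eta(s)$. Let $s^{(N)}$ maximize $f(s)e^{-|s-s^*|/N}$. Then $f(s^{(N)})>0$, and the triangle inequality gives
\[
\max\{f(s),N\eta(s)\}\le e^{|s-s^{(N)}|/N}f(s^{(N)}),\qquad s\in\Sigma.
\]
In particular $|s^{(N)}|>N$. Form the limit data of this sequence. A subsequence of $f_{i(N)}(\cdot+\tau_N)/f_{i(N)}(s^{(N)})$ converges pointwise to a function $\varphi_0$ on $\Sigma'$ with $0\le\varphi_0\le1=\varphi_0(s^0)$ and $R'_G\varphi_0=G(x)\varphi_0$ for $G\in\Lambda$.

\emph{Step 2: separating the blocks.} The algebra $\Lambda'$ is a finitely generated $\Lambda$-module, so $\{R'_G\varphi_0:G\in\Lambda'\}$ is finite-dimensional. Its non-negative functions form a non-zero closed pointed cone, which is invariant under the commuting operators $R'_{E^B_l}$. Apply the Perron-Frobenius theorem to these operators in turn, each time intersecting the cone with an eigenspace. We obtain a common eigenvector $\varphi\ge0$, which is bounded. Its character extends evaluation at $x$ from $\Lambda$ to $\Lambda'$. It is therefore evaluation at a permutation $y$ of $x$, and we may take $y$ decreasing on each block. Choose $s^1$ with $\varphi(s^1)>0$, index the subsequence by $i$, and put $\alpha_i=s^1+\tau_i$.

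\emph{Step 3: \eqref{peak} up to a polynomial factor.} We claim that
\begin{equation}\label{weak}
\limsup_iy^{\gamma^+}\frac{\omega(\alpha_i)}{\omega(\alpha_i+\gamma)}\le C(1+|\gamma|)^Cy^{\gamma^-},\qquad\gamma\in\mathbb Z^r.
\end{equation}
The left side is $0$ unless $\gamma\le0$ on $Z$ and $\alpha_i+\gamma\in\mathbb N_0^r$ for large $i$. In that case the decreasing rearrangement of $\alpha_i+\gamma$ is eventually $s+\tau_i$, where $s\in\Sigma'$ is the blockwise rearrangement of $s^1+\gamma$. The places in $Z$ receive the smallest entries of each block, so $s\le s^1$ on $Z$.

If $s$ is off the slice through $s^1$, the limit is $0$ by Lemma \ref{rigid} and \eqref{moderate}. If $s$ is on the slice, then $\sum_Zs_j\le\sum_Z(s^1_j+\gamma_j)$ forces $\gamma=0$ on $Z$. Then $s$ arises by rearranging the entries outside $Z$, whence $y^{s^1-s}\le y^{-\gamma}$. Again Lemma \ref{rigid} and \eqref{moderate} give \eqref{weak}.

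\emph{Step 4: removing the factor.} Along a subsequence, the limit $b(\gamma)=\lim y^\gamma\omega(\alpha_i)/\omega(\alpha_i+\gamma)$ exists for every $\gamma$ vanishing on $Z$. It has polynomial growth and $b(0)=1$. Let $\gamma_N$ maximize $b(\gamma)e^{-|\gamma|/N}$. Then $1\le b(\gamma_N)<\infty$, and the sequence $(\alpha_i+\gamma_N)_i$ satisfies \eqref{weak} with $e^{|\gamma|/N}$ in place of $C(1+|\gamma|)^C$. A diagonal sequence satisfies \eqref{peak} for $y$. Permuting the coordinates gives (iii).
\end{proof}

\section{Coefficient criterion for the class $B_1(\Omega)$}
For $m\ge1$ put
\[
\kappa_m=\liminf_{s\in\Sigma,\ |s|\to\infty}\ \max\Big\{\frac{\omega(s)}{\omega(s')}:s'\in\Sigma,\ s'\le s,\ |s'|=|s|-m\Big\}.
\]

\begin{theorem}\label{root}
Let $\Omega$ be irreducible, and let $a_s$ be positive numbers satisfying \eqref{bdd}. Then
\[
\delta(\M^{(a)})^2=\lim_{m\to\infty}\kappa_m^{1/m}=\sup_m\kappa_m^{1/m}.
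\]
The adjoint of $\M^{(a)}$ belongs to $B_1(\Omega)$ if and only if this number is at least $1$.
\end{theorem}
\begin{proof}
The set $\sre(\W)$ is invariant under $\mathbb T^r$. So Theorem \ref{radial} gives $\delta(\M^{(a)})=\delta(\W)$, the latter being taken for the polydisc. For the polydisc, $\Phi_m(\W)$ is diagonal. Its entry at $\alpha$ is the mean of $\omega(\alpha)/\omega(\alpha-\gamma)$ over $\gamma\in\mathbb N_0^r$ with $|\gamma|=m$. Rearrangement preserves the entrywise order, so
\[
(m+1)^{-r}\kappa_m\le\lambda_m(\W)\le\kappa_m .
\]
Corollary \ref{ess} now gives the limit. It equals the supremum because $\kappa_{m+m'}\ge\kappa_m\kappa_{m'}$. The last assertion follows from \eqref{Cdelta} and Theorem \ref{main}.
\end{proof}

\begin{remark}
The criterion of \cite[Theorem 3.6]{GKP} amounts to $\kappa_1>0$. It does not imply membership in $B_1(\Omega)$, even within $\mathcal A\K(\Omega)$. Take $\omega(s)=b_1\cdots b_{|s|}$, where $b_l=1/4$ if $j^3<l\le j^3+j$ for some $j$, and $b_l=1$ otherwise. The kernel converges on $\Omega$, but $\delta=1/2$. In the other direction, take $r=2$ and $\omega(s)=4^{s_1-s_2}$. Then $\kappa_1=1/4$ and $\kappa_2\ge1$, so the adjoint is in $B_1(\Omega)$.
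\end{remark}

The case $p=0$ of the next corollary recovers \cite[Theorem 3.8]{GKP} without using any non-linear automorphism.

\begin{corollary}
Let $a_s=(\nu_0)_s\cdots(\nu_p)_s/\big((\mu_1)_s\cdots(\mu_p)_s\big)$, where all parameters exceed $\theta(r-1)$. Then $\M^{(a)}$ is bounded and its adjoint is in $B_1(\Omega)$.
\end{corollary}
\begin{proof}
The ratio $\omega(s)/\omega(s-\eps_j)$ depends only on $j$ and $s_j$, and tends to $1$ as $s_j\to\infty$. This gives \eqref{bdd}. When $|s|$ is large, some gap $s_j-s_{j+1}$ is large, so $\kappa_1\ge1$.
\end{proof}

\begin{corollary}
If $\T\in\mathcal A\K(\Omega)$ is subnormal, then $\T^*\in B_1(\Omega)$.
\end{corollary}
\begin{proof}
By Theorem \ref{model} we may take $\T=\M^{(a)}$ with $a_0=1$. We first write $\omega$ as a moment sequence; compare \cite{KM}. There is a compactly supported probability measure $\mu$ with $\|p\|^2=\int|p|^2d\mu$. Summing over an orthonormal basis of $\pl_s\subset L^2(S)$ gives $\omega(s)=\int J_s(x)/J_s(1,\ldots,1)\,d\mu$. The integrand is the mean of the conical polynomial $\prod_j\Delta_j^{s_j-s_{j+1}}$ over the orbit of $\sum x_je_j$ under the compact stabilizer of $\sum e_j$, see \cite[Chapter XI]{FK}. On bounded subsets of the closed symmetric cone, $0\le\Delta_j\le C\Delta_{j-1}$, where $\Delta_0=1$ and $C\ge1$. Using the variables $\xi_j=\Delta_j/\Delta_{j-1}$, with $0/0=0$, we obtain a probability measure $\nu$ such that
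\[
\omega(s)=\int_{[0,C]^r}\xi^s\,d\nu(\xi),\qquad s\in\Sigma .
\]

Fix $m$ and let $\eps=(m+r)/|s|<1$. Round the entries of $(1-\eps)s$ upwards to get a signature $s''\le s$. Jensen's inequality gives $\omega(s'')\le C^r\omega(s)^{1-\eps}$. Since $m\le|s|-|s''|\le m+r$, there is a signature $s'$ between $s''$ and $s$ with $|s'|=|s|-m$. By \eqref{bdd},
\[
\omega(s)/\omega(s')\ge c\,\omega(s)^{(m+r)/|s|},
\]
where $c>0$ does not depend on $m$ or $s$. The kernel converges on $\rho S$ for each $\rho<1$, so $\liminf\omega(s)^{1/|s|}\ge1$. Thus $\kappa_m\ge c$ for all $m$, and Theorem \ref{root} applies.
\end{proof}

\end{document}
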